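\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title[CEP for free quantum groups]{A short proof of the Connes embedding property for free orthogonal and free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\TL}{TL}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Tt}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
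We give an elementary proof that $L^\infty(O_N^+)$ and $L^\infty(U_N^+)$ admit trace-preserving embeddings into an ultrapower of the hyperfinite II$_1$-factor for every $N\ge 2$. This theorem is due to Brannan, Collins and Vergnioux for $N\neq 3$, and to Chirvasitu for $N=3$. We replace their inductions on $N$ by a single highest weight argument in the Cayley tree of the free group. The proof is the same for all $N$ and assumes no description of the representations of $O_N^+$ or $U_N^+$.
\end{abstract}

\keywords{Connes embedding property, free quantum group, matricial microstates, highest weight vector.}
\subjclass[2020]{46L67, 46L54, 20G42}

\maketitle

\section{Introduction}

A tracial von Neumann algebra has the \emph{Connes embedding property} if it admits a trace-preserving embedding into an ultrapower $R^\omega$ of the hyperfinite II$_1$-factor. Concretely, the joint moments of its generators should be limits of joint moments of matrices. Connes \cite{Co} asked whether this always holds when the predual is separable. The answer is negative \cite{JNVWY}, so the property has to be established for each class of examples.

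This paper concerns the von Neumann algebras of Wang's free orthogonal and free unitary quantum groups $O_N^+$ and $U_N^+$ \cite{Wa}. Brannan, Collins and Vergnioux proved that they have the Connes embedding property for $N=2$ and $N\ge4$ \cite[Corollary 4.3 and Theorem 4.4]{BCV}. They showed that the property passes from two quantum subgroups to the quantum group they topologically generate, and then argued by induction on $N$, with separate arguments at $N=2$ and $N=4$. Chirvasitu proved residual finiteness of the duals for $N\ne3$ \cite{Ch1}, and later extended both results to $N=3$ \cite{Ch2}. His is the simplest earlier proof known to us. It has four ingredients: Banica's description of the intertwiners of the free unitary quantum groups \cite{Ba2}, the induction step $U_N^+=\langle U_N,U_{N-1}^+\rangle$, a base case obtained by embedding the algebra of $U_2^+$ into a free product, and a transfer from $U_N^+$ to $O_N^+$. From the same induction he deduced that $U_N^+$ is generated by $U_N$ and the dual of the free group $\F_N$ \cite[Theorem 3.1]{Ch2}.

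Our contribution is a direct proof of this last statement, in the form of a result of linear algebra (Theorem \ref{thm:main}): a $U_N$-invariant tensor supported on words that are trivial in $\F_N$ is a linear combination of non-crossing pairings. We look at the lexicographically lowest word of such a tensor. An $\mathfrak{sl}_2$ commutation relation shows that it is also the lowest word of a non-crossing pairing, which can then be subtracted. The Connes embedding property for all $N\ge2$ follows in a few lines (Corollaries \ref{cor:U} and \ref{cor:O}). There is no induction on $N$ and no base case. We do not use Tannaka--Krein or Schur--Weyl duality, coamenability, or any permanence theorem for free products, and Banica's description of the intertwiners comes out as a consequence. Beyond textbook operator algebra, we quote only the basic properties of the Haar state and the residual finiteness of $\F_N$.

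Several ideas are borrowed. The passage from fixed vectors to the Haar state by convolution powers is that of \cite[Proposition 3.5 and Theorem 3.6]{BCV}; we reprove what we need of it. The antidiagonal matrices leading from $U_N^+$ to $O_N^+$ are those used by Bichon and Dubois-Violette \cite{BDV} for half-liberated quantum groups. Highest weights with values in a free group appear in the work of Bichon and Riche \cite{BiRi}, whose Borel--Weil theory covers $U_2^+$. Finally, proving injectivity of a raising operator from an $\mathfrak{sl}_2$ relation is a classical device, see for instance \cite{Pr}, as is the use of leading words in invariant theory.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:cep} introduces the traces from which the matrix models are built. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:apps} records two other known results that the argument recovers.

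\section{Preliminaries}\label{sec:prelim}

\subsection{Free orthogonal and free unitary quantum groups}

Fix $N\ge2$ throughout. The algebra $\Pol(U_N^+)$ is the universal unital $*$-algebra generated by the entries of an $N\times N$ matrix $w=[w_{ij}]$ such that $w$ and $\bar w=[w_{ij}^*]$ are unitary. The algebra $\Pol(O_N^+)$ is defined likewise from a unitary matrix $u=[u_{ij}]$ with self-adjoint entries. The coproducts are given by $\Delta(w_{ij})=\sum_a w_{ia}\otimes w_{aj}$ and $\Delta(u_{ij})=\sum_a u_{ia}\otimes u_{aj}$.

Put $H=\C^N$, $w^+=w$ and $w^-=\bar w$. For $k\ge0$ and $\eps\in\{+,-\}^k$, let $w^\eps$ be the unitary representation $w^{\eps_1}\otimes\cdots\otimes w^{\eps_k}$ on $H^{\otimes k}$. Its entries are the monomials $w^{\eps_1}_{i_1j_1}\cdots w^{\eps_k}_{i_kj_k}$. Thus the entries of the matrices $w^\eps$ span $\Pol(U_N^+)$, and similarly those of the matrices $u^{\otimes k}$ span $\Pol(O_N^+)$.

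Let $\G$ be one of the two quantum groups and $v$ one of these representations. We write $\Fix(v)=\{x: v(x\otimes1)=x\otimes1\}$, and $\varphi(v)$ for the scalar matrix obtained by applying a state $\varphi$ to each entry of $v$. The convolution of two states is $\varphi\star\psi=(\varphi\otimes\psi)\circ\Delta$. Directly from the definitions,
\begin{equation}\label{eq:states}
(\varphi\star\psi)(v)=\varphi(v)\psi(v),\qquad \varphi(v)x=x\quad (x\in\Fix(v)).
\end{equation}
By Woronowicz's general theory \cite{Wo}, $\Pol(\G)$ carries a Haar state $h_\G$, and
\begin{equation}\label{eq:haar}
h_\G(v)\text{ is the orthogonal projection onto }\Fix(v).
\end{equation}
The von Neumann algebra generated by $\Pol(\G)$ in the GNS representation of $h_\G$ is $L^\infty(\G)$.

\subsection{Words and pairings}

Let $g_1,\dots,g_N$ be free generators of $\F_N$. A \emph{word of type $\eps$} is a string of letters $s=s_1\cdots s_k$, not necessarily reduced, with $s_r=g_{i_r}^{\eps_r}$. We use these words to label the standard orthonormal basis of $H^{\otimes k}$, setting $e_s=e_{i_1}\otimes\cdots\otimes e_{i_k}$, and we write $H^\eps$ for $H^{\otimes k}$ with this labelling. The element of $\F_N$ represented by $s$ is denoted $[s]$.

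\begin{definition}
A vector of $H^\eps$ has \emph{weight} $\gamma\in\F_N$ if it is a linear combination of vectors $e_s$ with $[s]=\gamma$.
\end{definition}

For a non-crossing pair partition $p$ of $\{1,\dots,k\}$, let $T_p$ be the sum of the vectors $e_{i_1}\otimes\cdots\otimes e_{i_k}$ such that $i_r=i_{r'}$ for every pair $\{r,r'\}$ of $p$. Let $\TL(k)$ be the span of all the $T_p$, and $\TL(\eps)$ the span of those for which each pair of $p$ joins opposite signs of $\eps$. The unitarity relations say that $\sum_a e_a\otimes e_a$ is fixed by $w\otimes\bar w$, by $\bar w\otimes w$ and by $u\otimes u$. Each $T_p$ is built by repeatedly inserting this vector at two adjacent legs, so
\begin{equation}\label{eq:easy}
\TL(\eps)\subseteq\Fix(w^\eps),\qquad \TL(k)\subseteq\Fix(u^{\otimes k}).
\end{equation}

\section{The Connes embedding property}\label{sec:cep}

\subsection{Limits of matricial traces}

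Let $\tr_d$ be the normalized trace of $M_d(\C)$.

\begin{definition}
We denote by $\Tt(\G)$ the closure, for pointwise convergence on $\Pol(\G)$, of the set of states $\tr_d\circ\pi$, where $d\ge1$ and $\pi:\Pol(\G)\to M_d(\C)$ is a unital $*$-homomorphism.
\end{definition}

\begin{lemma}\label{lem:T}
The set $\Tt(\G)$ is convex and stable under convolution. If it contains $h_\G$, then $(L^\infty(\G),h_\G)$ has the Connes embedding property.
\end{lemma}

\begin{proof}
Direct sums of representations realize rational convex combinations of their traces, and $(\pi\otimes\pi')\circ\Delta$ realizes the convolution. Both statements pass to the closure, the second because each $\Delta(x)$ is a finite sum of elementary tensors.

Suppose $h_\G\in\Tt(\G)$. Since $\Pol(\G)$ has countable dimension, $h_\G$ is the limit of a sequence $\tr_{d_n}\circ\pi_n$. The $\pi_n$ send the generators to contractions, so $\sup_n\|\pi_n(x)\|<\infty$ for each $x$. Embedding each $M_{d_n}(\C)$ unitally in $R$, we get a $*$-homomorphism $(\pi_n)_n:\Pol(\G)\to R^\omega$ which pulls the trace back to $h_\G$. By uniqueness of the GNS construction, its image generates a trace-preserving copy of $L^\infty(\G)$.
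\end{proof}

\subsection{Two quantum subgroups of $U_N^+$}\label{sec:two}

Each $V\in U_N$ defines a one-dimensional representation $w_{ij}\mapsto V_{ij}$ of $\Pol(U_N^+)$. Let $h_1$ be their average for the Haar measure of $U_N$. It lies in $\Tt(U_N^+)$, which is closed and convex. The group $U_N$ acts on $H^\eps$ by $V$ on the positive legs and $\bar V$ on the negative legs, and $h_1(w^\eps)$ is the orthogonal projection onto the $U_N$-invariant vectors.

Next, let $h_2$ be the composition of the $*$-homomorphism $\Pol(U_N^+)\to\C[\F_N]$, $w_{ij}\mapsto\delta_{ij}g_i$, with the canonical trace $\gamma\mapsto\delta_{\gamma,1}$. As $\F_N$ is residually finite, this trace is a pointwise limit of normalized traces of regular representations of finite quotients. Hence $h_2\in\Tt(U_N^+)$. The image of $w^\eps$ over $\C[\F_N]$ is the diagonal matrix with entries $[s]$, so $h_2(w^\eps)$ is the orthogonal projection onto the vectors of weight $1$.

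\section{The Connes embedding property for $L^\infty(O_N^+)$ and $L^\infty(U_N^+)$}\label{sec:main}

Everything rests on the following statement, in which no quantum group appears.

\begin{theorem}\label{thm:main}
Every $U_N$-invariant vector of weight $1$ in $H^\eps$ belongs to $\TL(\eps)$.
\end{theorem}

We derive the embedding results first, and prove the theorem in Section \ref{sec:proof}.

\begin{corollary}\label{cor:U}
For every $N\ge2$ we have $h_{U_N^+}\in\Tt(U_N^+)$. In particular, $L^\infty(U_N^+)$ has the Connes embedding property.
\end{corollary}

\begin{proof}
Fix $\eps$, and put $P=h_1(w^\eps)$ and $Q=h_2(w^\eps)$. By \eqref{eq:easy}, \eqref{eq:states} and Theorem \ref{thm:main},
\begin{equation}\label{eq:chain}
\TL(\eps)\subseteq\Fix(w^\eps)\subseteq\Ran P\cap\Ran Q\subseteq\TL(\eps),
\end{equation}
so these spaces coincide. Their orthogonal complement is finite-dimensional and invariant under $P$ and $Q$, and $\|PQx\|<\|x\|$ for every non-zero $x$ in it. Therefore $(PQ)^n$ converges to the projection onto $\Fix(w^\eps)$. By \eqref{eq:states} and \eqref{eq:haar}, this means that $(h_1\star h_2)^{\star n}\to h_{U_N^+}$ pointwise. Since $h_1,h_2\in\Tt(U_N^+)$, Lemma \ref{lem:T} gives both assertions.
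\end{proof}

\begin{corollary}\label{cor:O}
For every $N\ge2$ we have $h_{O_N^+}\in\Tt(O_N^+)$. In particular, $L^\infty(O_N^+)$ has the Connes embedding property.
\end{corollary}

\begin{proof}
The block matrix $\left(\begin{smallmatrix}0&w\\ \bar w&0\end{smallmatrix}\right)$ is unitary, so there is a unital $*$-homomorphism
\[
\rho:\Pol(O_N^+)\to M_2(\C)\otimes\Pol(U_N^+),\qquad
\rho(u_{ij})=\begin{pmatrix}0&w_{ij}\\ w_{ij}^*&0\end{pmatrix}.
\]
Put $\psi=(\tr_2\otimes h_{U_N^+})\circ\rho$. By Corollary \ref{cor:U}, $h_{U_N^+}$ is the limit of the traces of finite-dimensional representations $\pi_n$. Then $\psi$ is the limit of the traces of $(\mathrm{id}\otimes\pi_n)\circ\rho$, so $\psi\in\Tt(O_N^+)$.

For odd $k$ we have $\psi(u^{\otimes k})=0$ and $\TL(k)=\{0\}$. For even $k$, the matrix $\psi(u^{\otimes k})$ is the average of $h_{U_N^+}(w^\eps)$ over the two alternating sequences $\eps$. For these, $\Fix(w^\eps)=\TL(\eps)=\TL(k)$, by \eqref{eq:chain} and because the pairs of a non-crossing pair partition join positions of opposite parity. So for all $k$, $\psi(u^{\otimes k})$ is the orthogonal projection onto $\TL(k)$. By \eqref{eq:states} this forces $\Fix(u^{\otimes k})\subseteq\TL(k)$, and equality holds by \eqref{eq:easy}. Now \eqref{eq:haar} gives $\psi=h_{O_N^+}$, and Lemma \ref{lem:T} applies.
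\end{proof}

\begin{remark}
The approximation is explicit. The state $(h_1\star h_2)^{\star n}$ is the joint $*$-distribution of the entries of $V_1\Lambda_1\cdots V_n\Lambda_n$, where the $V_r$ are independent Haar distributed elements of $U_N$, and $\Lambda_r$ is the diagonal matrix formed by the generators of the $r$th factor of the direct product $(\F_N)^n$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $a\ne b$, let $E_{ab}$ denote the action on $H^\eps$ of the corresponding matrix unit of $\mathfrak{gl}_N$, the complexified Lie algebra of $U_N$. It is the sum over the legs of the operators
\begin{equation}\label{eq:E}
e_{g_b}\mapsto e_{g_a}\ \text{ on a positive leg},\qquad
e_{g_a^{-1}}\mapsto -e_{g_b^{-1}}\ \text{ on a negative leg},
\end{equation}
the other basis vectors of the leg being sent to $0$. Every $U_N$-invariant vector is killed by all the $E_{ab}$. The next lemma is the analogue, for weights in $\F_N$, of the fact that highest weights are dominant.

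\begin{lemma}\label{lem:dominant}
Let $y\in H^\eps$ be a non-zero vector of weight $\gamma$ with $E_{ab}y=0$. Then the reduced form of $\gamma$ contains neither $g_b$ nor $g_a^{-1}$. Consequently, if $E_{ab}y=0$ for all $a<b$, it contains no letters other than $g_1$ and $g_N^{-1}$.
\end{lemma}

\begin{proof}
View a word $s$ as the walk $1,[s_1],[s_1s_2],\dots,[s]$ in the Cayley tree of $\F_N$. Call \emph{line} an oriented bi-infinite geodesic whose steps are labelled alternately $g_b$ and $g_a^{-1}$. Every step with one of these two labels is a forward step of exactly one line. For a line $\ell$, let $\theta_\ell\in\F_N$ be the element whose left action slides $\ell$ backwards along itself by two edges. Explicitly, $\theta_\ell=qg_ag_b^{-1}q^{-1}$ for any forward step $(q,qg_b)$ of $\ell$. Distinct lines give distinct elements, since $\ell$ is the axis of $\theta_\ell$.

The forward and backward steps from a vertex of $\ell$ are labelled either $g_b$ and $g_a$, or $g_a^{-1}$ and $g_b^{-1}$. So each substitution in \eqref{eq:E} turns a forward step on some line $\ell$ into the backward step from the same vertex, and translates the rest of the walk by $\theta_\ell$. Accordingly we write
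\[
E_{ab}=\sum_\ell E_\ell,\qquad E_\ell=\sum_{r=1}^k D_{\ell,r},
\]
where $D_{\ell,r}$ applies \eqref{eq:E} to the $r$th leg of $e_s$ if the $r$th step of $s$ is a forward step of $\ell$, and kills $e_s$ otherwise. The vectors $E_\ell y$ have the distinct weights $\theta_\ell\gamma$ and sum to zero. Hence $E_\ell y=0$ for every $\ell$.

The adjoint $D_{\ell,r}^*$ performs the inverse substitution, with the same sign, when the $r$th step is a backward step of $\ell$, and is zero otherwise. Since $\theta_\ell$ preserves the oriented line $\ell$, reversing one step on $\ell$ does not change whether any other step is forward on $\ell$, backward on $\ell$, or off $\ell$. Thus $D_{\ell,r}$ commutes with $D_{\ell,r'}^*$ for $r\ne r'$, and
\[
(E_\ell^*E_\ell-E_\ell E_\ell^*)\,e_s=\sum_{r=1}^k(D_{\ell,r}^*D_{\ell,r}-D_{\ell,r}D_{\ell,r}^*)\,e_s=m_\ell(s)\,e_s,
\]
where $m_\ell(s)$ is the number of forward steps of $s$ on $\ell$ minus the number of backward ones. Free reduction does not change this number, so for $[s]=\gamma$ it equals its value $m_\ell(\gamma)$ on the geodesic from $1$ to $\gamma$. It follows that
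\[
m_\ell(\gamma)\|y\|^2=\|E_\ell y\|^2-\|E_\ell^*y\|^2\le0
\]
for every line $\ell$. If the reduced form of $\gamma$ contained $g_b$ or $g_a^{-1}$, this geodesic would make a forward step on some line $\ell$. Two geodesics in a tree meet in a segment, so it would make no backward step on $\ell$. Then $m_\ell(\gamma)>0$, a contradiction.

For the last assertion, use $E_{1b}$ for $b>1$ and $E_{aN}$ for $a<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the letters of each sign by
\[
g_N<\dots<g_2<g_1,\qquad g_1^{-1}<g_2^{-1}<\dots<g_N^{-1},
\]
and order the words of a given type lexicographically. For $a<b$, \eqref{eq:E} shows that $E_{ab}e_t$ involves only words strictly greater than $t$.

Let $x\ne0$ be $U_N$-invariant of weight $1$, and let $s=s_1\cdots s_k$ be the lowest word occurring in $x$. Fix $r\le k$ and write $x=\sum_t e_t\otimes x_t$, where $t$ runs over the words of type $(\eps_1,\dots,\eps_r)$. The lowest $t$ with $x_t\ne0$ is $t_0=s_1\cdots s_r$. For $a<b$, the coefficient of $e_{t_0}$ in
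\[
0=E_{ab}x=\sum_{t\ge t_0}\big(E_{ab}e_t\otimes x_t+e_t\otimes E_{ab}x_t\big)
\]
is $E_{ab}x_{t_0}$, which is therefore zero. The vector $x_{t_0}$ has weight $[t_0]^{-1}$. Applying Lemma \ref{lem:dominant} to it and taking inverses, we obtain:
\begin{equation}\label{eq:prefix}
\text{the reduced form of each prefix of $s$ uses only the lowest letters $g_N$ and $g_1^{-1}$.}
\end{equation}

Now reduce $s$ from left to right. Each new letter is either appended to the current reduced word or cancels its last letter. As $[s]=1$, the cancellations define a non-crossing pair partition $p$ of $\{1,\dots,k\}$ whose pairs join mutually inverse letters. So $T_p\in\TL(\eps)$, and $s$ occurs in $T_p$. The left letter of each pair was appended, so by \eqref{eq:prefix} it is the lowest letter of its sign. In any word occurring in $T_p$, the left letter of a pair determines the right one. Any other such word thus first differs from $s$ at the left end of a pair, and is greater than $s$. Hence $s$ is the lowest word of $T_p$.

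The vector $T_p$ is itself $U_N$-invariant of weight $1$, by \eqref{eq:easy} and \eqref{eq:states}. If $c$ is the coefficient of $e_s$ in $x$, then $x-cT_p$ satisfies the same hypotheses as $x$ and involves only words greater than $s$. There are finitely many words of type $\eps$, so repeating this step leads to $0$. Therefore $x\in\TL(\eps)$.
\end{proof}

\section{Applications}\label{sec:apps}

The proof of the embedding theorem is complete. We close with two results that it recovers at little cost.

\subsection{Invariant theory}

The following description of the fixed vectors, from \cite{Ba1,Ba2,BaCo}, is an input of the proofs in \cite{BCV,Ch2}.

\begin{corollary}
For $N\ge2$ we have $\Fix(w^\eps)=\TL(\eps)$ and $\Fix(u^{\otimes k})=\TL(k)$, and the vectors $T_p$ are linearly independent.
\end{corollary}

\begin{proof}
The equalities were obtained in the proofs of Corollaries \ref{cor:U} and \ref{cor:O}. For alternating $\eps$, the lowest word of $T_p$ has a letter in $\{g_N,g_1^{-1}\}$ exactly at the left ends of the pairs of $p$. These positions determine the non-crossing partition $p$, so the $T_p$ have distinct lowest words.
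\end{proof}

\subsection{Topological generation by tori}

The notation $\G=\langle\G_1,\G_2\rangle$ of \cite{BCV} amounts to saying that, in each representation $w^\eps$ (respectively $u^{\otimes k}$), a vector fixed by the quantum subgroups $\G_1$ and $\G_2$ is fixed by $\G$. We recover \cite[Theorems 3.1 and 3.3]{Ch2}, where the group duals are embedded diagonally.

\begin{corollary}
For $N\ge2$ we have $U_N^+=\langle U_N,\widehat{\F_N}\rangle$ and $O_N^+=\langle O_N,\widehat{\Z_2^{*N}}\rangle$.
\end{corollary}

\begin{proof}
The first equality is \eqref{eq:chain}. For the second, let $x\in H^{\otimes k}$ be $O_N$-invariant and supported on multi-indices that are trivial in $\Z_2^{*N}$. Such a multi-index is emptied by repeatedly deleting two equal neighbours, so $x$ has weight $1$ in $H^\eps$ for alternating $\eps$. Invariance under $O_N$ gives $E_{ab}x=E_{ba}x$ for $a\neq b$. The weights occurring on the left are conjugate to $g_ag_b^{-1}$, and those on the right to $g_bg_a^{-1}$. They differ in the abelianization of $\F_N$, so both sides vanish. Having weight $1$, the vector $x$ is also fixed by the diagonal unitaries. Hence it is $U_N$-invariant, and $x\in\TL(\eps)\subseteq\Fix(u^{\otimes k})$ by Theorem \ref{thm:main} and \eqref{eq:easy}.
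\end{proof}

\end{document}
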